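\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\core}{core}
\title{The saturation number of complete graphs\\
under a minimum degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\sat(n,K_r,t)$ be the least size of a maximal $K_r$-free graph
with $n$ vertices and minimum degree at least $t$. Day proved that
$\sat(n,K_r,t)=tn-c(r,t)$ for large $n$ and asked how large the constant
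$c(r,t)$ is. Calbet found its order of magnitude for fixed $r$ and
conjectured the order for all $r$ and $t$. We prove this conjecture:
\[
c(r,t)=\Theta\left(\frac{4^{t-r}}{\sqrt{t-r+3}}+r^2\right)
\qquad(r\ge3,\ t\ge r-2),
\]
with absolute implied constants. We also prove Calbet's companion
conjecture on adjacent vertices of small degree. Moreover, for large $n$
every extremal graph has at least $r-O(\sqrt{t-r+3})$ universal vertices.
This extends the range in which a conjecture of Day and Calbet is known
from $t<2r-4$ to $t\le\gamma r^2$, for an absolute constant $\gamma>0$.
Finally, a maximal $K_r$-free graph with no universal vertex has at least
$(2r-4)n-O(r^3)$ edges.
\end{abstract}

\section{Introduction}

A graph is \emph{$K_r$-saturated} if it is edge-maximal among the
$K_r$-free graphs on its vertex set. Erd\H{o}s, Hajnal, and
Moon~\cite{EHM} proved that such a graph on $n\ge r$ vertices has at
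least $(r-2)n-\binom{r-1}{2}$ edges, and that only
$K_{r-2}\vee(n-r+2)K_1$ attains this bound. That graph has minimum degree
$r-2$, and $r-2$ of its vertices are \emph{universal}, that is, adjacent
to all other vertices.

Duffus and Hanson~\cite{DH} asked what happens when the minimum degree is
larger. For $r\ge3$ and $t\ge r-2$, let
\[
\sat(n,K_r,t)=\min\bigl\{e(G):|V(G)|=n,\ G\text{ is $K_r$-saturated},\
\delta(G)\ge t\bigr\}.
\]
They obtained the values $2n-5$ and $3n-15$ for $r=3$, $t\in\{2,3\}$ and
large $n$. Bollob\'as then conjectured that $\sat(n,K_3,t)$ differs from
$tn$ by a bounded amount for every fixed $t$. After work of Alon,
Erd\H{o}s, Holzman, and Krivelevich~\cite{AEHK} and of
Pikhurko~\cite{Pikhurko}, this was proved for all $r$ by Day~\cite{Day}:
there is a constant $c(r,t)$ such that
\begin{equation}\label{eq:day}
\sat(n,K_r,t)=tn-c(r,t)
\end{equation}
for all sufficiently large $n$. Day's upper bound on $c(r,t)$ was
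$t^{t^{2t^2}}$, and he posed the problem of estimating this constant.

A closely related quantity is $f(r,t)$, the largest possible number of
vertices in a $K_r$-saturated graph that have degree at most $t$ and also
have a neighbor of degree at most $t$. Pikhurko~\cite{Pikhurko} showed
that it is finite.

Throughout the paper we write
\[
s=t-r+3,
\]
and all constants implied by $O$, $\Omega$, and $\Theta$ are absolute.
The best previous bounds on both quantities are due to
Calbet~\cite[Theorems~1 and~3]{Calbet}. His constructions give
\begin{equation}\label{eq:lower}
c(r,t)=\Omega\left(\frac{4^s}{\sqrt s}+r^2\right),
\qquad
f(r,t)=\Omega\left(\frac{4^s}{\sqrt s}+r\right).
\end{equation}
He proved upper bounds of the same form with $4^s/\sqrt s$ multiplied by
$\min\{r,\sqrt s\}$. These match \eqref{eq:lower} when $r$ or $s$ is
bounded, and he conjectured that the extra factor is never needed.

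\begin{conjecture}[Calbet~\cite{Calbet}]\label{conj:order}
Both bounds in \eqref{eq:lower} are tight up to absolute constant
factors, for all $r\ge3$ and $t\ge r-2$.
\end{conjecture}

The constructions behind \eqref{eq:lower} are triangle-free graphs with
$r-3$ universal vertices added. Day~\cite{Day} suggested that universal
vertices are unavoidable in extremal graphs, and
Calbet~\cite[Conjecture~1]{Calbet} stated this as a conjecture.

\begin{conjecture}[Day, Calbet]\label{conj:universal}
Let $r\ge4$ and $t\ge r-2$. For all sufficiently large $n$, every graph
attaining $\sat(n,K_r,t)$ has a universal vertex.
\end{conjecture}

By a theorem of Hajnal~\cite{Hajnal}, a $K_r$-saturated graph with no
universal vertex has minimum degree at least $2r-4$. This gives
Conjecture~\ref{conj:universal} for $t<2r-4$. To our knowledge, the only
other known case is $r=t=4$, which was settled in~\cite{AEHK}.

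We prove Conjecture~\ref{conj:order} in full, and
Conjecture~\ref{conj:universal} for $t$ up to a constant multiple of
$r^2$.

\begin{theorem}\label{thm:order}
For all $r\ge3$ and $t\ge r-2$,
\[
c(r,t)=\Theta\left(\frac{4^s}{\sqrt s}+r^2\right),
\qquad
f(r,t)=\Theta\left(\frac{4^s}{\sqrt s}+r\right).
\]
Moreover, for every $n$, each $n$-vertex $K_r$-saturated graph with
minimum degree at least $t$ has at least $tn-O(4^s/\sqrt s+r^2)$ edges.
\end{theorem}

\begin{theorem}\label{thm:universal}
There are absolute constants $K,\gamma>0$ with the following property.
Let $r\ge4$ and $t\ge r-2$. For all sufficiently large $n$, every graph
attaining $\sat(n,K_r,t)$ has at least $r-K\sqrt s$ universal vertices.
In particular, if $t\le\gamma r^2$, then
Conjecture~\ref{conj:universal} holds and
\[
c(r,t)=c(r-1,t-1)+t.
\]
\end{theorem}

Both theorems are reduced to graphs with no universal vertex, for which
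we have the following bound.

\begin{theorem}\label{thm:no-universal}
Let $r\ge3$ and $t\ge2r-4$. If $G$ is an $n$-vertex $K_r$-saturated graph
with $\delta(G)\ge t$ and with no universal vertex, then
\[
e(G)\ge tn-O\left(\binom{2t-2r+7}{t}\right).
\]
\end{theorem}

For $t=2r-4$ the degree condition is automatic. In this case the results
of Hajnal and Calbet give $e(G)\ge(2r-4)n-O(4^r)$, and
Theorem~\ref{thm:no-universal} makes the error term polynomial.

\begin{corollary}\label{cor:cubic}
For $r\ge3$, every $n$-vertex $K_r$-saturated graph with no universal
vertex has at least $(2r-4)n-O(r^3)$ edges.
\end{corollary}

The idea behind our proofs comes from the work of Chen and
Zhang~\cite{CZ} on the spectral radius of saturated graphs. They pass to
the complement, which is $\alpha$-critical, and apply Sur\'anyi's
inequality to the intersection of a family of maximum cliques. This
yields as many vertices outside the union of the family as there are in
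the intersection, which is exactly what is needed to use Hajnal's
intersection--union lemma. We apply their count to the maximum cliques of
a maximal $K_{r-2}$-free subset of a neighborhood, and conclude that such
a subset has at least $2(r-3)$ vertices.

The remaining framework is due to Calbet~\cite{Calbet}. Neighborhoods are
added to a growing set one at a time, and his version of Bollob\'as's two
families theorem bounds the number of steps. Calbet also uses Hajnal's
lemma, to convert clique conditions into intersection thresholds, and the
factor $\min\{r,\sqrt s\}$ arises from summing over these thresholds. He
suggested that a further generalization of the two families theorem would
be needed to remove it~\cite[Section~3]{Problems}. We avoid such a
generalization by deleting $2(r-3)$ vertices from one member of each
pair, so that the threshold is always zero. The difficulty is that the
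deleted vertices must come from the part of the neighborhood that has
already been added, where Sur\'anyi's inequality does not apply directly.
Lemma~\ref{lem:localized} identifies the vertices responsible for a
failure, and \eqref{eq:multiplicity} shows that each of them is
responsible only a few times.

\section{Preliminaries}

Graphs are finite and simple. We use $N(v)$ and $d(v)$ for the
neighborhood and degree of $v$ in $G$, and $H$ for the complement of $G$.
For $X\subseteq V(G)$, let $N_H(X)$ be the set of vertices having an
$H$-neighbor in $X$, and let $e(X)$ and $\omega(X)$ be the size and the
clique number of $G[X]$. We write $\core(X)$ for the intersection of all
maximum cliques of $G[X]$. A \emph{clique} always means a clique of $G$,
possibly empty. The join of two graphs is denoted by $\vee$.

Until the end of the proof of Proposition~\ref{prop:edges}, we assume
that $r\ge3$ and that \emph{$G$ is $K_r$-saturated and has no universal
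vertex}. Then $H$ has no isolated vertex and is \emph{$\alpha$-critical}:
deleting any edge increases its independence number. For all vertices
$v,w$, not necessarily distinct, we have
\begin{align}
\omega\bigl(N(v)\cap N(w)\bigr)&=r-2
  &&\text{if }w\notin N(v),\label{eq:nonedge}\\
\omega\bigl(N(v)\cap N(w)\bigr)&\le r-3
  &&\text{if }w\in N(v).\label{eq:edge}
\end{align}
For $v\ne w$ these statements follow from the definition of saturation.
The case $v=w$ of \eqref{eq:nonedge} then follows because $v$ is not
universal.

We quote three results.

\begin{lemma}[{Sur\'anyi; see~\cite[Theorem~3.5]{Lovasz}}]
\label{lem:suranyi}
If $J$ is an independent set in an $\alpha$-critical graph $H$ with no
isolated vertex and $v\in J$, then $d_H(v)\le|N_H(J)|-|J|+1$.
\end{lemma}

\begin{lemma}[Hajnal~\cite{Hajnal}]\label{lem:hajnal}
In any graph with clique number $\omega$, the intersection $C$ and the
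union $D$ of all maximum cliques satisfy $|C|+|D|\ge2\omega$.
\end{lemma}

\begin{lemma}[{Calbet~\cite[Theorem~6, with $c=0$]{Calbet}}]
\label{lem:calbet}
There is an absolute constant $K_0$ with the following property. Let
$a,b\ge0$ be integers, and let $(X_1,Y_1),\dots,(X_m,Y_m)$ be pairs of
finite sets such that, for every $i$,
\[
\Bigl|X_i\cap\bigcup_{\ell<i}X_\ell\Bigr|\le a,
\qquad |Y_i|\le b,
\qquad X_i\cap Y_i=\varnothing,
\]
and $X_i\cap Y_j\ne\varnothing$ whenever $i<j$. Then
$m\le K_0\binom{a+b+1}{a+1}$.
\end{lemma}

We need Lemma~\ref{lem:suranyi} in the form used by Chen and Zhang.

\begin{lemma}[{\cite[Lemma~2.3]{CZ}}]\label{lem:expansion}
For every vertex $v$ and every clique $Q\subseteq N(v)$,
\[
|N_H(Q)\cap N(v)|\ge|Q|.
\]
\end{lemma}

\begin{proof}
The set $J=Q\cup\{v\}$ is independent in $H$, and $N_H(J)$ is the
disjoint union of $N_H(v)$ and $N_H(Q)\cap N(v)$. Now apply
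Lemma~\ref{lem:suranyi}.
\end{proof}

Taking $|Q|=r-2$ recovers Hajnal's bound
\begin{equation}\label{eq:degree}
\delta(G)\ge2r-4.
\end{equation}

We next pass from $N(v)$ to a subset $A\subseteq N(v)$. Define
\[
M(v,A)=\{x\in\core(A):x\text{ has an $H$-neighbor in }N(v)\setminus A\}.
\]
The exchange argument in the following proof is standard in the theory of
critical independent sets; see~\cite{LM}.

\begin{lemma}\label{lem:localized}
Let $A\subseteq N(v)$ and $M=M(v,A)$. Every clique $Q\subseteq A$
satisfies
\[
|N_H(Q)\cap A|\ge|Q|-|M|.
\]
In particular, $|A|\ge2\omega(A)-|M|$.
\end{lemma}

\begin{proof}
Let $W=H[A]$. For a clique $Q\subseteq A$, put
$\varphi(Q)=|Q|-|N_W(Q)|$. Choose $Q$ to maximize $\varphi$ and, subject
to this, to be as small as possible. We must show that
$\varphi(Q)\le|M|$.

Suppose that some maximum clique $J$ of $G[A]$ does not contain $Q$. Then
$\varphi(Q\cap J)<\varphi(Q)$, which means that
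\[
|N_W(Q)\setminus N_W(Q\cap J)|<|Q\setminus J|.
\]
As $J$ is disjoint from $N_W(Q\cap J)$, we get
$|J\cap N_W(Q)|<|Q\setminus J|$. Thus $(J\setminus N_W(Q))\cup Q$ is a
clique in $A$ larger than $J$, a contradiction. Hence
$Q\subseteq\core(A)$.

By the definition of $M$, it follows that
$N_H(Q\setminus M)\cap N(v)\subseteq A$. Lemma~\ref{lem:expansion} now
gives
\[
|N_W(Q)|\ge|N_W(Q\setminus M)|\ge|Q\setminus M|\ge|Q|-|M|.
\]
For the last assertion, apply the inequality to a maximum clique of
$G[A]$, which is disjoint from its own $H$-neighborhood.
\end{proof}

The next lemma is where we use the count from
\cite[Proposition~3.1]{CZ}.

\begin{lemma}\label{lem:extension}
Let $A\subseteq N(v)$ satisfy $\omega(A)=r-2$ and $M(v,A)=\varnothing$.
Every set $Z\subseteq A$ with $\omega(Z)\le r-3$ is contained in a set
$I\subseteq A$ such that
\[
\omega(I)\le r-3\qquad\text{and}\qquad|I|\ge2(r-3).
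\]
\end{lemma}

\begin{proof}
For $r=3$, take $I=Z$. Let $r\ge4$, and let $I$ be maximal subject to
$Z\subseteq I\subseteq A$ and $\omega(I)\le r-3$. Then $I\ne A$, and each
$y\in A\setminus I$ is adjacent in $G$ to all vertices of some
$(r-3)$-clique in $I$. In particular, $\omega(I)=r-3$.

Let $C$ and $D$ be the intersection and the union of the $(r-3)$-cliques
in $I$. Each $y\in A\setminus I$ is adjacent in $G$ to all of $C$, so
$N_H(C)\cap A\subseteq I$. Each vertex of $D$ lies in a clique containing
$C$, so $N_H(C)\cap D=\varnothing$. By Lemmas~\ref{lem:localized}
and~\ref{lem:hajnal},
\[
|I|\ge|D|+|N_H(C)\cap A|\ge|D|+|C|\ge2(r-3).\qedhere
\]
\end{proof}

\section{Proofs of the main results}

Let $t\ge r-2$. Call a set $S\subseteq V(G)$ \emph{$t$-closed} if every
vertex outside $S$ has fewer than $t$ neighbors in $S$. The
\emph{$t$-closure} of a set is obtained by repeatedly adding a vertex with
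at least $t$ neighbors in the current set, for as long as possible.

A \emph{$t$-chain} consists of $t$-closed sets
$\varnothing=S_0\subseteq S_1\subseteq\dots\subseteq S_m$ and edges
$v_1w_1,\dots,v_mw_m$ of $G$ such that, for $1\le i\le m$,
\begin{enumerate}
\item[(C1)] $N(v_i)\subseteq S_i$ and $w_i\notin S_{i-1}$;
\item[(C2)] $|N(v_i)\cap S_{i-1}|<t$ and $d(v_i)\le2t$;
\item[(C3)] $v_i\notin N(v_1)$.
\end{enumerate}
Given a $t$-chain, we put
\[
A_i=N(v_i)\cap S_{i-1},\qquad
\Gamma_i=N(v_i)\setminus S_{i-1},\qquad
B_i=N(w_i)\cap S_{i-1},
\]
and $p_i=t-|A_i|$, $q_i=t-|B_i|$. Both $p_i$ and $q_i$ lie between $1$
and $t$. The sets $\Gamma_i\subseteq S_i\setminus S_{i-1}$ are pairwise
disjoint, and $\Gamma_1=N(v_1)$. Finally, let $z=\max\{t-2r+4,0\}$ and
\[
\Phi(r,t)=t^2+2(z+1)ts^2+K_0\binom{2s+1}{t}.
\]

\begin{proposition}\label{prop:chain}
Let $r\ge3$ and $t\ge r-2$. In a $K_r$-saturated graph with no universal
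vertex, every $t$-chain satisfies
\[
\sum_{i=1}^m p_iq_i\le\Phi(r,t).
\]
\end{proposition}

\begin{proof}
We may assume that $m\ge1$. The index $i=1$ contributes $t^2$.

For $i\ge2$, let $M_i=M(v_i,A_i)$. Neither $v_i$ nor $w_i$ lies in
$N(v_1)$, and $N(v_1)\subseteq S_{i-1}$. By \eqref{eq:nonedge}, each of
$A_i$ and $B_i$ therefore contains an $(r-2)$-clique lying in $N(v_1)$.
Consequently,
\begin{equation}\label{eq:basic}
\omega(A_i)=r-2,\qquad
M_i\subseteq\core(A_i)\subseteq N(v_1),\qquad
q_i\le s\qquad(i\ge2).
\end{equation}
Call an index $i\ge2$ \emph{exceptional} if $M_i\ne\varnothing$, and
\emph{regular} otherwise.

\medskip\noindent
\emph{Exceptional indices.}
For $x\in N(v_1)$, let $F_x=\{i\ge2:x\in M_i\}$. We claim that
\begin{equation}\label{eq:multiplicity}
|F_x|\le s.
\end{equation}
Suppose that $F_x\ne\varnothing$, and let $i$ be its largest element.
Since $x\in M_i$, some $y\in\Gamma_i$ is an $H$-neighbor of $x$. For every
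$\ell<i$ we have $N(v_\ell)\subseteq S_{i-1}$ and $y\notin S_{i-1}$. Thus
\eqref{eq:nonedge} provides an $(r-2)$-clique
\[
Q_\ell\subseteq N(v_\ell)\cap N(y),
\]
and this clique does not contain $x$. If $\ell\in F_x$, then every
$(r-2)$-clique in $A_\ell$ contains $x$, so $Q_\ell$ must meet
$\Gamma_\ell$.

Hence $y$ has at least $r-2$ neighbors in $\Gamma_1$, and at least one in
$\Gamma_\ell$ for each $\ell\in F_x\setminus\{i\}$. These sets are
disjoint subsets of the $t$-closed set $S_{i-1}$, so
\[
(r-2)+(|F_x|-1)<t.
\]
This proves \eqref{eq:multiplicity}. By \eqref{eq:basic} and (C2),
\[
\sum_{i\ge2}|M_i|=\sum_{x\in N(v_1)}|F_x|\le2ts.
\]
Lemma~\ref{lem:localized} gives $|A_i|\ge2r-4-|M_i|$. For an exceptional
index we thus have $p_i\le z+|M_i|\le(z+1)|M_i|$, and it follows that
\begin{equation}\label{eq:exceptional}
\sum_{i\text{ exceptional}}p_iq_i
\le(z+1)s\sum_{i\ge2}|M_i|\le2(z+1)ts^2.
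\end{equation}

\medskip\noindent
\emph{Regular indices.}
Let $i$ be regular. Since $v_iw_i$ is an edge, \eqref{eq:edge} gives
$\omega(A_i\cap B_i)\le r-3$. By Lemma~\ref{lem:extension}, there is a set
$I_i$ with
\[
A_i\cap B_i\subseteq I_i\subseteq A_i,\qquad
\omega(I_i)\le r-3,\qquad|I_i|\ge2(r-3).
\]
Put $X_i=N(v_i)\setminus I_i$. We check the hypotheses of
Lemma~\ref{lem:calbet} for the pairs $(X_i,B_i)$.

First, $N(v_i)\cap B_i=A_i\cap B_i\subseteq I_i$, so
$X_i\cap B_i=\varnothing$. Next, let $i<j$ be regular. Then
$N(v_i)\subseteq S_{j-1}$ and $w_j\notin S_{j-1}$. By \eqref{eq:nonedge},
the set $N(v_i)\cap B_j=N(v_i)\cap N(w_j)$ contains an $(r-2)$-clique.
This clique is not contained in $I_i$, so $X_i\cap B_j\ne\varnothing$.
Finally, all sets $X_\ell$ with $\ell<i$ lie in $S_{i-1}$, and
\[
|X_i\cap S_{i-1}|=|A_i\setminus I_i|\le t-p_i-2(r-3).
\]

For integers $p,q\ge1$, let $R(p,q)$ be the number of regular indices with
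$p_i\ge p$ and $q_i\ge q$. Put $a=t-p-2(r-3)$ and $b=t-q$. If $a<0$ or
$b<0$, then $R(p,q)=0$. Otherwise Lemma~\ref{lem:calbet}, applied to these
indices, gives $R(p,q)\le K_0\binom{a+b+1}{a+1}$. A regular index $i$ is
counted for exactly $p_iq_i$ pairs $(p,q)$. Therefore
\begin{equation}\label{eq:regular}
\begin{aligned}
\sum_{i\text{ regular}}p_iq_i
&\le K_0\sum_{a=0}^{t-2r+5}\ \sum_{b=0}^{t-1}\binom{a+b+1}{a+1}\\
&=K_0\sum_{a=0}^{t-2r+5}\binom{a+t+1}{t-1}
\le K_0\binom{2t-2r+7}{t},
\end{aligned}
\end{equation}
where empty sums are zero. Since $2t-2r+7=2s+1$, the proposition follows
from \eqref{eq:exceptional} and \eqref{eq:regular}.
\end{proof}

We record two estimates for $\Phi$. We always have
$\binom{2s+1}{t}\le\binom{2s+1}{s}=O(4^s/\sqrt s)$. Also $z+1\le s$, so
$2(z+1)ts^2\le t^2+s^6$. Since $t\le r+s$, this gives
\begin{equation}\label{eq:phi-general}
\Phi(r,t)=O\left(\frac{4^s}{\sqrt s}+r^2\right)\qquad(t\ge r-2).
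\end{equation}
If $t\ge2r-4$, then $2s+1=t+z+3$ and $z+1\le t$. The coefficient
$\binom{t+z+3}{t}$ is at least $t^3/6$ when $z=0$, and at least $t^4/24$
when $z\ge1$. In both cases it is at least $(z+1)t^3/24$. As $s\le t$, we
obtain
\begin{equation}\label{eq:phi-large}
\Phi(r,t)=O\left(\binom{2s+1}{t}\right)=O\left(\frac{4^s}{\sqrt s}\right)
\qquad(t\ge2r-4).
\end{equation}

The selection procedure in the next proof is adapted from Day~\cite{Day}
and Calbet~\cite{Calbet}.

\begin{proposition}\label{prop:edges}
Let $r\ge3$ and $t\ge r-2$, and let $G$ be an $n$-vertex $K_r$-saturated
graph with no universal vertex.
\begin{enumerate}
\item[(i)] If $\delta(G)\ge t$, then $tn-e(G)\le2\Phi(r,t)$.
\item[(ii)] At most $2\Phi(r,t+1)$ vertices of degree at most $t$ have a
neighbor of degree at most $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Start with $S_0=\varnothing$. Given $S_{i-1}$, choose a vertex
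$v_i\notin S_{i-1}$ with
\begin{equation}\label{eq:choice}
|N(v_i)\cap S_{i-1}|+\tfrac12|N(v_i)\setminus S_{i-1}|<t,
\end{equation}
and stop if there is none. Since $d(v_i)\ge t$, the set
$\Gamma_i=N(v_i)\setminus S_{i-1}$ is nonempty. Let $w_i$ be a vertex of
$\Gamma_i$ with the fewest neighbors in $S_{i-1}$, and let $S_i$ be the
$t$-closure of $S_{i-1}\cup\Gamma_i$. The sets grow strictly, so the
procedure ends with some $S_m$. The result is a $t$-chain: (C1) holds by
construction, (C2) follows from \eqref{eq:choice}, and (C3) holds because
$N(v_1)\subseteq S_{i-1}$ for $i\ge2$.

Write $g(S)=t|S|-e(S)$. Adding a vertex of $\Gamma_i$ to a set containing
$S_{i-1}$ increases $g$ by at most $q_i$, and taking the $t$-closure does
not increase $g$. By \eqref{eq:choice}, $|\Gamma_i|<2p_i$. Hence
Proposition~\ref{prop:chain} gives
\[
g(S_m)\le2\sum_{i=1}^m p_iq_i\le2\Phi(r,t).
\]
No vertex outside $S_m$ can be chosen, so
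\[
e(G)-e(S_m)
=\sum_{v\notin S_m}\Bigl(|N(v)\cap S_m|+\tfrac12|N(v)\setminus S_m|\Bigr)
\ge t(n-|S_m|).
\]
Thus $tn-e(G)\le g(S_m)$, which proves (i).

(ii) Call an edge \emph{light} if both of its ends have degree at most
$t$. Let $P$ be the set of ends of light edges; we may assume that
$P\ne\varnothing$. Start with $S_0=\varnothing$. Given $S_{i-1}$, choose a
light edge $v_iw_i$ with $w_i\notin S_{i-1}$ and, if $i\ge2$, with
$v_i\notin N(v_1)$; stop if there is none. Let $S_i$ be the
$(t+1)$-closure of $S_{i-1}\cup N(v_i)$. This produces a $(t+1)$-chain,
and in this chain
\[
|\Gamma_i|=d(v_i)-|A_i|\le t+1-|A_i|=p_i\le p_iq_i.
\]
A vertex added while taking a closure has degree at least $t+1$, so
$P\cap S_m\subseteq\bigcup_i\Gamma_i$. By the stopping rule, every vertex
of $P\setminus S_m$ is joined by a light edge to $N(v_1)$, and there are
at most $t^2$ such vertices. Therefore
\[
|P|\le t^2+\sum_{i=1}^m p_iq_i\le2\Phi(r,t+1).\qedhere
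\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no-universal}]
Combine Proposition~\ref{prop:edges}(i) with \eqref{eq:phi-large}, and
recall that $2s+1=2t-2r+7$.
\end{proof}

From now on $G$ may have universal vertices. Let $G$ be a noncomplete
$K_r$-saturated graph on $n$ vertices, exactly $u$ of which are universal.
Write
\[
G=K_u\vee G_0,\qquad n_0=n-u,\qquad r_0=r-u,\qquad t_0=t-u.
\]
Then $r_0\ge2$, and $G_0$ is $K_{r_0}$-saturated with no universal vertex.
If $r_0=2$, then $G_0$ has no edges. The degree of each vertex of $G_0$
drops by $u$, and the parameter $s=t_0-r_0+3$ is unchanged. Since
$e(G)=e(G_0)+un_0+\binom u2$, we have
\begin{equation}\label{eq:remove}
tn-e(G)=t_0n_0-e(G_0)+tu-\binom u2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The lower bounds are Calbet's bounds \eqref{eq:lower}.

Let $G$ be an $n$-vertex $K_r$-saturated graph with $\delta(G)\ge t$. If
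$G$ is complete, then $t<n<r$ and $tn-e(G)<r^2$. Otherwise we use
\eqref{eq:remove}. If $r_0=2$, then $t_0=0$ and $t_0n_0-e(G_0)=0$. If
$r_0\ge3$, then Proposition~\ref{prop:edges}(i) and
\eqref{eq:phi-general} give
\[
t_0n_0-e(G_0)\le2\Phi(r_0,t_0)=O\left(\frac{4^s}{\sqrt s}+r^2\right).
\]
In both cases $tu\le(r+s)r=O(r^2+s^2)$. Hence
$e(G)\ge tn-O(4^s/\sqrt s+r^2)$, and the upper bound on $c(r,t)$ follows.

Now let $G$ be any $n$-vertex $K_r$-saturated graph, and let $P$ be the
set of vertices of degree at most $t$ that have a neighbor of degree at
most $t$. If $n\le t+1$, then $|P|\le r+s$. Suppose that $n>t+1$ and
$P\ne\varnothing$. Then $n\ge r$, so $G$ is not complete, and its
universal vertices have degree greater than $t$. Thus $P$ is the set of
vertices of $G_0$ that have degree at most $t_0$ in $G_0$ and have a
neighbor with the same property. In particular $G_0$ has an edge, so
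$r_0\ge3$, and \eqref{eq:degree} gives $t_0\ge2r_0-4$. By
Proposition~\ref{prop:edges}(ii) and \eqref{eq:phi-large},
\[
|P|\le2\Phi(r_0,t_0+1)=O\left(\frac{4^{s+1}}{\sqrt{s+1}}\right).
\]
This proves the upper bound on $f(r,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Fix $r$ and $t$, let $n$ be sufficiently large, and let $G=K_u\vee G_0$
attain $\sat(n,K_r,t)$. We must show that $r_0=O(\sqrt s)$. Since
$s\ge1$, we may assume that $k=r_0-3\ge1$.

The join of $K_u$ with any $n_0$-vertex $K_{r_0}$-saturated graph of
minimum degree at least $t_0$ is $K_r$-saturated and has minimum degree at
least $t$. Hence $G_0$ attains $\sat(n_0,K_{r_0},t_0)$. There are only
finitely many possibilities for $u$, so \eqref{eq:day} shows that, for
large $n$,
\[
e(G_0)=t_0n_0-c(r_0,t_0)<\sat(n_0,K_{r_0},t_0+1).
\]
Thus $\delta(G_0)=t_0$, and \eqref{eq:degree} gives $t_0\ge2r_0-4$. As
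$t_0=s+k$, this says that $k\le s-2$. By \eqref{eq:lower} and
Theorem~\ref{thm:no-universal}, there is an absolute constant $\kappa>0$
such that
\begin{equation}\label{eq:compare}
\binom{2s+1}{s+k}\ge\kappa\,\frac{4^s}{\sqrt s}.
\end{equation}
On the other hand, $s+1+i\le2s$ for $i\le k-1$, and so
\[
\binom{2s+1}{s+k}
=\binom{2s+1}{s+1}\prod_{i=1}^{k-1}\left(1-\frac{2i}{s+1+i}\right)
\le\frac{2\cdot4^s}{\sqrt s}\exp\left(-\frac{k(k-1)}{2s}\right).
\]
Together with \eqref{eq:compare}, this gives
$k(k-1)\le2s\ln(2/\kappa)$. Hence $r_0\le K\sqrt s$ for an absolute
constant $K$, that is, $u\ge r-K\sqrt s$.

Put $\gamma=1/(2K^2)$. If $t\le\gamma r^2$, then
$K\sqrt s\le K\sqrt t<r$, so $G$ has a universal vertex. By the
replacement argument above, deleting this vertex leaves a graph attaining
$\sat(n-1,K_{r-1},t-1)$. Therefore
\[
tn-c(r,t)=(t-1)(n-1)-c(r-1,t-1)+(n-1),
\]
which is the stated recurrence.
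\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
By \eqref{eq:degree}, Theorem~\ref{thm:no-universal} applies with
$t=2r-4$, and $\binom{2r-1}{2r-4}=\binom{2r-1}{3}=O(r^3)$.
\end{proof}

\begin{remark}
We have not proved Conjecture~\ref{conj:universal} in full.
Theorem~\ref{thm:universal} gives new cases only for large $r$, and the
case of fixed $r$ and large $t$ remains open. In that case the bound of
Theorem~\ref{thm:no-universal} has the same order as $c(r,t)$, so a
comparison up to constant factors cannot decide the question.

We also do not know whether the exponent in Corollary~\ref{cor:cubic} is
best possible. It cannot be less than $2$: for $n\ge2r-2$, the complete
$(r-1)$-partite graph $K_{2,\dots,2,\,n-2r+4}$ is $K_r$-saturated, has no
universal vertex, and has $(2r-4)n-2(r-1)(r-2)$ edges.
\end{remark}

\end{document}
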